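\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}[Prop]{Lemma}
\newtheorem{Cor}[Prop]{Corollary}
\newtheorem*{Thm*}{Theorem}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Og}{\Omega_{\mathrm g}}

\begin{document}

\begin{center}
{\LARGE\bf The limit set of rule 18 is not sofic}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Rule 18 is the map $F$ from $X=\{0,1\}^{\Z}$ to itself for which $F(x)_i=1$ exactly when the word $x_{i-1}x_ix_{i+1}$ is $100$ or $001$. It is a cellular automaton: it is continuous and commutes with the shift. Its limit set is the subshift $\Omega=\bigcap_{n\geq0}F^n(X)$.

A subshift is sofic if it is the set of labels of the bi-infinite paths in a finite labelled graph or, equivalently, if its words form a regular language. Each set $F^n(X)$ is sofic, and one may ask whether $\Omega$ is. This problem goes back to Wolfram \cite{Wo}, who observed the rapid growth of the automata describing the first images of chaotic rules such as this one, and conjectured that their limit sets are not regular. Cellular automata with non-sofic limit sets were constructed in \cite{Hu}, and the conjecture has been proved for rule 122 in \cite{Ji} and for rule 22 in \cite{JW}. For rule 18, the languages formed by the columns of space-time diagrams are studied in \cite{JX}, but to our knowledge the question about $\Omega$ has remained open.

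We answer it here, for $\Omega$ and for a smaller attractor, by following the particles of the automaton into the past.

A \emph{one} of a configuration $x$ is a cell $i$ with $x_i=1$. Two consecutive ones $p<q$ bound a \emph{gap} $(p,q)$, of length $q-p-1$. A gap of even length, possibly $0$, is a \emph{kink}. Kinks are never created, and they annihilate when they meet. Let $\omega(x)$ be the set of limit points of the sequence $(F^n(x))$. The \emph{generic limit set} $\Og$, in the sense of Milnor \cite{Mi}, is the smallest closed set which contains $\omega(x)$ for a comeagre set of $x$. It is a subshift. It is the closure of a union of sets $\omega(x)$, so that $F(\Og)=\Og$ and $\Og\subset\Omega$. Its words with at most two kinks were determined by Sabri\'e and T\"orm\"a \cite{ST}. We shall prove the

\begin{Thm*}
No sofic subshift $Y$ with $F(Y)=Y$ contains $\Og$. In particular, neither the limit set nor the generic limit set of rule 18 is sofic.
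\end{Thm*}

The obstruction comes from words without $00$, in which all the kinks are about to meet. A sofic subshift mapped onto itself allows only a bounded number of kinks in such a word. We show that generic orbits gather arbitrarily many.

In section \ref{others}, we deduce that the limit sets of rules 126, 146 and 182 are not sofic either. In section \ref{periodic}, we exhibit a periodic point of $\Og$ in which kinks have density $3/11$. Determining $\Og$ was proposed in \cite{ST} as an approach to the conjecture of Grassberger and Lind \cite{Gr,Li} on the decay of kinks from a random configuration. We do not address that conjecture, but this example shows that it cannot be obtained by proving that kinks are sparse in $\Og$.

The bound for sofic subshifts is established in section \ref{sofic}. Sections \ref{rows} and \ref{lineages} contain the tools for gathering kinks, and the theorem is proved in section \ref{proof}. We use the paths which Quint \cite{Qu} attaches to the ones of the three dot system, and his method of steering them by choosing one bit in each row. There the aim is to make two paths meet; here it is to drive many paths apart. Lemma \ref{count} is a counting argument in the manner of Burton and Keane \cite{BK}, parallel to the one by which \cite{Qu} shows that paths with infinite pasts do not merge.

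\section{Sofic subshifts}
\label{sofic}

This section is devoted to the

\begin{Prop}\label{bounded}
Let $Y$ be a sofic subshift with $F(Y)=Y$. The number of occurrences of $11$ in the words of $Y$ which do not contain $00$ is bounded.
\end{Prop}

Call \emph{long run} of $x$ a maximal interval of zeros, finite or not, with at least two cells. By definition of $F$, the ones of $F(x)$ are exactly the end cells of the long runs of $x$.

Let $A$ be the set of $x$ such that $x_0x_1=11$ and such that, for some $i<0$, we have $x_ix_{i+1}=11$ and the word $x_i\cdots x_0$ does not contain $00$. This set is open. We first have the

\begin{Lem}\label{count}
If a probability measure $\mu$ is invariant under the shift and under $F$, then $\mu(A)=0$.
\end{Lem}

\begin{proof}
We attach a kink of $x$ to each kink $(p,q)$ of $F(x)$. If $[p,q]$ is a long run of $x$, we take the kink $(p-1,q+1)$. Otherwise, $p$ is the right end of a long run and $q$ is the left end of the next one. The word $x_{p+1}\cdots x_{q-1}$ then begins and ends with $1$, has even length and does not contain $00$. It therefore contains $11$, and we take the first occurrence.

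Say that a kink $(p,q)$ is located at $p$. The map just defined is injective, and it sends $(p,q)$ to a kink located in $[p-1,q]$. Its image contains no kink located at a cell $i$ such that $(x_{i+j})_{j\in\Z}\in A$. Among the kinks $(p,q)$ of $F(x)$ located in $[1,n]$, at most one has $q>n$. Let $\kappa$ be the probability that a kink is located at $0$, which is the same for $x$ and for $F(x)$. Taking expectations gives
$$n\kappa\leq(n+1)(\kappa-\mu(A))+1,$$
and we let $n$ tend to infinity.
\end{proof}

An irreducible sofic subshift has a unique shift-invariant probability measure of maximal entropy, and this measure has full support \cite{We}. Recall also that shift-invariant measures can be lifted through factor maps between subshifts. The next lemma adapts an argument of Coven and Paul \cite{CP} to the reducible case.

\begin{Lem}\label{measure}
Let $G$ be a cellular automaton and $Y$ a nonempty sofic subshift with $G(Y)=Y$. There is a probability measure, invariant under the shift and under $G$, whose support contains all the shift-periodic points of $Y$.
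\end{Lem}

\begin{proof}
Present $Y$ by a finite graph. The strongly connected components which contain an edge present irreducible sofic subshifts. Let $Y_1,\ldots,Y_m$ be the distinct maximal ones among these, for inclusion, and let $\mu_i$ be the measure of maximal entropy of $Y_i$. Every shift-invariant measure on $Y$ lifts to the space of paths, so it is carried by $Y'=\bigcup_i Y_i$. In particular, $Y'$ contains the periodic points of $Y$.

Applying this to $G_*\mu_i$ gives $G(Y_i)\subset Y'$. Applying it to a lift of $\mu_j$ under $G:Y\to Y$ gives $Y_j\subset G(Y')$. A subshift with a dense orbit which is contained in a finite union of subshifts is contained in one of them. Hence, for each $j$, there are $i$ and $k$ with $Y_j\subset G(Y_i)\subset Y_k$. By maximality, $Y_j=G(Y_i)$. Thus $G$ permutes the $Y_i$.

Entropy does not increase under a factor map, so the topological entropy of $Y_i$ is constant along each cycle of this permutation. If $G(Y_i)=Y_j$, a lift of $\mu_j$ to $Y_i$ therefore has maximal entropy, and equals $\mu_i$. It follows that $\frac1m\sum_i\mu_i$ is $G$-invariant. Its support is $Y'$.
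\end{proof}

Periodic points are supplied by the

\begin{Lem}\label{pump}
Suppose that a sofic subshift $Y$ has words without $00$ containing arbitrarily many occurrences of $11$. Then $Y\cap A$ contains a shift-periodic point. If these words do not contain $111$, the point can be chosen without $111$.
\end{Lem}

\begin{proof}
Take a path labelled by such a word $w$, with more occurrences of $11$ than the graph has vertices. There are two occurrences $w_iw_{i+1}$ and $w_jw_{j+1}$, with $i<j$, such that the path is at the same vertex after reading $w_i$ and after reading $w_j$. The periodic repetition of $w_{i+1}\cdots w_j$ belongs to $Y$. It contains $11$, and each of its letters has the same two neighbours as in $w$. A suitable shift of it has the required properties.
\end{proof}

\begin{proof}[Proof of proposition \ref{bounded}]
Otherwise, by lemma \ref{pump}, the open set $A$ would meet the support of the measure of lemma \ref{measure}. This contradicts lemma \ref{count}.
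\end{proof}

\section{Rows and gaps}
\label{rows}

A \emph{row} is a configuration supported in a specified class of integers modulo $2$. The cells of this class are its \emph{sites}. Configurations are added modulo $2$. If $y$ is a row, $F(y)$ is a row of the opposite parity, and at each of its sites
$$F(y)_i=y_{i-1}+y_{i+1}.$$
This is the equation of the three dot system. By a preimage of a row we shall always mean a row of the opposite parity. Solving the equation from site to site, we see that every row has two preimages, and that these differ at every site. If a row vanishes on an interval, so does one of its preimages.

A \emph{history} of a row $y_0$ is a sequence $y_0,y_1,\ldots$ in which $y_{n+1}$ is a preimage of $y_n$. We have the

\begin{Lem}\label{free}
Fix $y_0$ and $n$ consecutive sites of $y_n$. The $2^n$ histories of length $n$ give the $2^n$ possible values of $y_n$ on these sites.
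\end{Lem}

\begin{proof}
The difference of two choices of $y_n$ is killed by $F^n$. It thus satisfies a linear recurrence of order $n$ whose extreme coefficients are $1$. If it vanishes on $n$ consecutive sites, it vanishes everywhere.
\end{proof}

Let $y$ be a row. If $q$ is a one of $F(y)$, exactly one of $q-1$ and $q+1$ is a one of $y$. We call it the \emph{parent} of $q$; this is the map of \cite{Qu}. Along a history, the successive ancestors of a one of $y_0$ form its \emph{lineage}.

A gap of $y$ has odd length, and $F(y)$ vanishes at its middle cell. The gap of $F(y)$ which contains this cell, if there is one, is its \emph{successor}. Suppose that $p<q$ are ones of $F(y)$ and that a gap of $y$ lies between their parents. Its middle cell lies in $[p,q]$ and is neither $p$ nor $q$, so its successor exists and lies between $p$ and $q$. In other words, gaps do not cross lineages.

To \emph{erase} finitely many cells from a configuration is to remove them and to move each remaining cell to the left by the number of erased cells on its left. If $M$ is a finite set of gaps of a row $y$, let $y/M$ be obtained by erasing their middle cells. The gaps of $M$ become the kinks of $y/M$. The next two lemmas are due to Jen \cite{Je}. We prove them in the form we need.

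\begin{Lem}\label{erase}
The configuration $F(y/M)$ is obtained from $F(y)$ by erasing the middle cells of the gaps of $M$. In particular, if these gaps have distinct successors, forming a set $M^+$, then $F(y/M)=F(y)/M^+$.
\end{Lem}

\begin{proof}
Gaps of length $1$ keep length at most $1$, and gaps of length at least $3$ keep length at least $2$. Erasure therefore matches the long runs of $y$ with those of $y/M$. An end cell of a long run is never erased, so the end cells are matched as well.
\end{proof}

\begin{Lem}\label{jen}
Let $x$ be a nonzero configuration of finite support whose extreme ones are at even distance. Then $F^k(x)$ is a row for some $k$.
\end{Lem}

\begin{proof}
The distance between the extreme ones grows by $2$ at each step, so the number of kinks stays even. Every finite configuration is of the form $y/M$, so by lemma \ref{erase} this number does not increase. Replacing $x$ by an iterate, we may assume that it is constant. Write $x=y/M$. The iterated successors of the gaps of $M$ then remain distinct.

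Let $(l_n,r_n)$ be the $n$-th successor of one of them. If its length is at least $3$, then $l_{n+1}=l_n+1$ and $r_{n+1}=r_n-1$. If its length is $1$, then $l_{n+1}\leq l_n-1$ and $r_{n+1}\geq r_n+1$. The second case occurs infinitely often, so $r_n+n\to+\infty$ and $l_n-n\to-\infty$. When $n$ is a large power of $2$, the row $F^n(y)$ is the sum of the translates of $y$ by $-n$ and $n$, and $(l_n,r_n)$ must be the gap which separates them. Hence $M$ has at most one element. Its cardinality being even, it is empty.
\end{proof}

As in \cite{ST}, this serves to remove the kinks from a cylinder. We shall use it through the

\begin{Cor}\label{cylinder}
For every cylinder $C$ of $X$, there are a configuration $x$ and integers $k\geq0$, $c\geq1$ such that $F^k(x)$ is a row supported in $[-c,c]$ and such that, for every $v\in X$ vanishing on $[-c,c]$,
$$x+v\in C\qquad\text{and}\qquad F^k(x+v)=F^k(x)+F^k(v).$$
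\end{Cor}

\begin{proof}
Choose $a\geq1$ such that $C$ depends only on the cells $i$ with $|i|<a$, and choose $x\in C$ with extreme ones $-a$ and $a$. Take $k$ from lemma \ref{jen} and set $c=a+2k$. For $j<k$, the supports of $F^j(x)$ and $F^j(v)$ are at distance at least $3$, so they do not interact.
\end{proof}

\section{Lineages}
\label{lineages}

Fix $N\geq2$. We say that integers $p_1,\ldots,p_N$ are \emph{spread at scale $L$} if $|p_j-jL|\leq L/8$ for every $j$. Each step of a history offers a single binary choice, shared by all the lineages. This is nevertheless enough to move $N$ of them as we wish, as shown by the

\begin{Prop}\label{double}
There is $L_0$ with the following property. Let $L\geq L_0$ be an integer and let $p_1,\ldots,p_N$ be ones of a row $y_0$, spread at scale $L$. There is a history of $y_0$ for which their ancestors in $y_{L^2}$ are spread at scale $2L$.
\end{Prop}

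We draw the history at random, choosing between the two preimages by independent fair coins. Each lineage is then a simple random walk, a counterpart of the walk of a single kink found in \cite{EN}. We need to know that distant lineages are almost uncorrelated. Set $\ell=\lfloor L/5\rfloor$, with $L\geq5$.

\begin{Lem}\label{blocks}
Let $n\geq2NL$ and let $p,q$ be sites of $y_n$ with $L/2\leq q-p\leq2NL$. Conditionally on $p$ and $q$ being ones of $y_n$, the next $\ell$ steps of their two lineages are $2\ell$ independent uniform signs.
\end{Lem}

\begin{proof}
The interval $[p-\ell,q+\ell]$ contains at most $NL+\ell+1\leq n+\ell$ sites of $y_{n+\ell}$. By lemma \ref{free}, the restrictions of $y_{n+\ell}$ to the sites of the disjoint intervals $[p-\ell,p+\ell]$ and $[q-\ell,q+\ell]$ are independent and uniform.

The first restriction determines whether $p$ is a one of $y_n$ and, if so, the next $\ell$ steps of its lineage. The $2^\ell$ restrictions for which $p$ is a one are obtained by $\ell$ successive choices of a preimage, on growing intervals. At each stage, the two choices send the lineage in opposite directions. These restrictions are therefore in bijection with the sequences of $\ell$ steps. The same holds for $q$.
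\end{proof}

We shall apply the martingale central limit theorem \cite[Theorem 7.1.4]{EK} in the following form. Let $(Z_L(n))_{n\geq0}$ be martingales in $\mathbb R^N$, started at $0$, with increments $\varepsilon(n)\in\{-1,1\}^N$. Suppose that, as $L\to\infty$,
\begin{equation}\label{bracket}
L^{-2}\sum_{n<tL^2}\varepsilon_i(n)\varepsilon_j(n)\longrightarrow0
\quad\text{in probability, for all }t\geq0\text{ and }i\neq j.
\end{equation}
Then $L^{-1}Z_L(tL^2)$, linearly interpolated, converges in law to standard Brownian motion in $\mathbb R^N$.

\begin{proof}[Proof of proposition \ref{double}]
Suppose that there are counterexamples along a sequence $L\to\infty$. Let $p_j(n)$ be the ancestor of $p_j$ in $y_n$. Say that $n$ is \emph{bad} if $p_{j+1}(n)-p_j(n)<L/2$ for some $j$, or if $p_N(n)-p_1(n)>2NL$. Let $\tau$ be the minimum of $L^2$ and the first bad time. Set $Z_L(n)=(p_j(n)-p_j)_{j}$ for $n\leq\tau$, and continue the coordinates after $\tau$ as independent simple random walks. The two preimages of a row send every lineage in opposite directions, so $Z_L$ is a martingale.

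Let us check \eqref{bracket}. Consider $n,p,q$ as in lemma \ref{blocks}, and the event that $p$ and $q$ are ones and that the scalar product of their next $\ell$ steps exceeds $\ell^{2/3}$ in absolute value. By Hoeffding's inequality, its probability is at most $2\exp(-\ell^{1/3}/2)$. The number of such triples with $n\leq L^2$ and $|p|\leq L^2+(N+1)L$ is polynomial in $L$. With probability tending to $1$, none of these events occurs. In that case, for $m\leq\tau$, cutting the times between $2NL$ and $m$ into blocks of length $\ell$ gives
$$\Big|\sum_{n<m}\varepsilon_i(n)\varepsilon_j(n)\Big|\leq2NL+\ell+L^2\ell^{-1/3}=o(L^2).$$
The terms of \eqref{bracket} after $\tau$ have mean zero and their sum has variance $O(L^2)$. This proves \eqref{bracket}.

Brownian motion has positive probability of staying, for $0\leq t\leq1$, in any uniform neighbourhood of the path $t\mapsto(t,2t,\ldots,Nt)$. For large $L$, there is therefore positive probability that
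$$|Z_L(n)_j-jn/L|<L/8\qquad(0\leq n\leq L^2,\ 1\leq j\leq N).$$
On this event, $|p_j(n)-j(L+n/L)|<L/4$ for $n\leq\tau$. Thus $\tau$ is not bad, and $\tau=L^2$. The $p_j(L^2)$ are then spread at scale $2L$, contrary to our assumption.
\end{proof}

\section{Proof of the theorem}
\label{proof}

We recognise points of $\Og$ by the following standard criterion.

\begin{Lem}\label{baire}
Let $U\subset X$ be open and closed. Suppose that, for every cylinder $C$, the set $F^n(C)$ meets $U$ for arbitrarily large $n$. Then $\Og$ meets $U$.
\end{Lem}

\begin{proof}
For each $m$, the open set $\bigcup_{n\geq m}F^{-n}(U)$ is dense. By Baire's theorem, the orbit of a generic $x$ visits $U$ infinitely often. As $U$ is compact, it meets $\omega(x)$.
\end{proof}

In view of proposition \ref{bounded}, the theorem is a consequence of the

\begin{Prop}\label{gather}
The subshift $\Og$ has words without $00$ which contain arbitrarily many occurrences of $11$.
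\end{Prop}

\begin{proof}
Fix $N\geq2$ and an even integer $L_0$ as in proposition \ref{double}. Let $U$ be the set of configurations whose restriction to $[0,NL_0]$ contains no $00$ and at least $N-1$ occurrences of $11$. We verify the hypothesis of lemma \ref{baire}. Let $C$ be a cylinder, and take $x,k,c$ from corollary \ref{cylinder}.

Let $y_0$ be the row whose ones are all the even integers, and follow the lineages of $p_j=jL_0$, for $1\leq j\leq N$. Applying proposition \ref{double} $m$ times, we obtain a history at the end of which they are spread at scale $2^mL_0$. Continue it for $c+1$ or $c+2$ steps, so that its last row $y_n$ has the parity of $F^k(x)$. The interval $[-c,c]$ contains at most $c+1$ sites. By lemma \ref{free}, we may choose these steps so that $y_n$ agrees with $F^k(x)$ on $[-c,c]$.

The row $y'=y_n+F^k(x)$ vanishes on $[-c,c]$ and agrees with $y_n$ elsewhere. Taking $k$ times the preimage which vanishes on $[-c,c]$, we obtain a row $v$ with $F^k(v)=y'$. We continue the $N$ lineages from $y'$ to $v$. Since they were spread at scale $2^mL_0$, they have made at most $c+2+k$ steps. For large $m$, they thus remain distinct and to the right of $c$ during all these steps.

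Choose a gap of $v$ between each two consecutive lineages, and let $M$ be the set of these $N-1$ gaps. As gaps do not cross lineages, their iterated successors remain distinct, first from $v$ to $y'$ and then from $y_n$ to $y_0$. Let $M_n$ and $M_0$ be the sets which they form in $y_n$ and $y_0$. The configuration $v/M$ vanishes on $[-c,c]$, so $x+(v/M)\in C$. By corollary \ref{cylinder} and lemma \ref{erase},
$$F^k\big(x+(v/M)\big)=F^k(x)+(y'/M_n)=y_n/M_n,\qquad F^n(y_n/M_n)=y_0/M_0.$$
The last configuration is obtained from $\cdots101010\cdots$ by erasing $N-1$ zeros between $p_1$ and $p_N$. It belongs to $U$. Since $n$ tends to infinity with $m$, the proof is complete.
\end{proof}

\section{Rules 126, 146 and 182}
\label{others}

Rule 126 is the automaton $H$ which sends $000$ and $111$ to $0$, and the other neighbourhoods to $1$. Rule 146 is the automaton $G$ which differs from $F$ only in sending $111$ to $1$. Rule 182 is obtained from $G$ by exchanging the symbols $0$ and $1$.

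\begin{Prop}
The limit sets of rules 126, 146 and 182 are not sofic.
\end{Prop}

\begin{proof}
Set $D(x)_i=x_i+x_{i+1}$ and $E(x)_i=\max(x_{i-1},x_i)$. We have $F=DE$ and $H=ED$, hence $DH=FD$. Since $D$ is onto, $D(H^n(X))=F^n(X)$ for all $n$. By compactness, $D$ maps the limit set of $H$ onto $\Omega$. A factor of a sofic subshift is sofic, which settles rule 126.

The word $111$ does not occur in $F(X)$. Hence $G=F$ on $\Omega$, and the limit set $Y$ of $G$ contains $\Omega$. Suppose that $Y$ is sofic. By proposition \ref{gather} and lemma \ref{pump}, the set $Y\cap A$ contains a periodic point without $111$. Let $\mathbf 1$ be the constant configuration equal to $1$. By lemma \ref{measure}, some measure $\mu$, invariant under the shift and under $G$, gives positive mass to the open set $A\setminus\{\mathbf1\}$.

The only word which $G$ maps to $111$ is $11111$, so these two words have the same probability. Almost every configuration other than $\mathbf1$ is therefore free of $111$. As $\mathbf1$ is fixed by $G$, the restriction of $\mu$ to $X\setminus\{\mathbf1\}$ is invariant under $G$, hence under $F$. This contradicts lemma \ref{count}, and settles rules 146 and 182.
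\end{proof}

\section{A periodic point with kinks}
\label{periodic}

The kinks of section \ref{proof} were gathered from far apart. They can also arrive at positive density. Let $w=11010010000$. The periodic configuration $\cdots www\cdots$ has three kinks in each period, and $F$ translates it by four cells. We are going to prove the

\begin{Prop}\label{dense}
The configuration $\cdots www\cdots$ belongs to $\Og$.
\end{Prop}

Let $P_0$ be the row whose ones are the integers congruent to $0$, $2$, $4$ or $8$ modulo $14$. The row $P_t=F^t(P_0)$ is its translate by $5t$. The \emph{phase} of a site $i$ of $P_t$ is $i-5t$ modulo $14$. The gap $(8,14)$ of $P_0$ has iterated successors $(9,13)$, $(10,12)$ and $(9,15)$. The successor map thus permutes cyclically the three types of gaps with phases $(8,14)$, $(4,8)$ and $(0,2)$. The gaps of these types form trajectories which never merge. We call them \emph{channels}, and number them by $\Z$ from left to right. Each channel moves one cell to the right every three steps.

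Suppose that a row $y$ agrees with $P_t$ on a left half-line, and that $J$ is a finite set of channels whose gaps at time $t$ lie in this half-line. We write $y/J$ for the configuration obtained by erasing the middle cells of these gaps. By lemma \ref{erase}, $F^3(P_t/J)$ is the translate of $P_t/J$ by one cell. If $J$ consists of $3n+2$ consecutive channels, $P_t/J$ contains $w^n$.

An error in $P_t$ propagates to the left. The next lemma says that finitely many errors can be removed, each at the cost of two kinks placed in its way.

\begin{Lem}\label{filter}
Let $y$ be a row which agrees with $P_t$ on a left half-line, let $e$ be one of its sites and let $j_0\in\Z$. There are a row $y'$ agreeing with $y$ on $(-\infty,e]$, a finite set $J$ of channels numbered below $j_0$, and $u\geq0$, such that
$$F^u\big(y'/(J\cup J')\big)=P_{t+u}/J'$$
for every finite set $J'$ of channels far enough to the left.
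\end{Lem}

\begin{proof}
If $y$ agrees with $P_t$ on $(-\infty,e]$, take $y'=P_t$, $J=\emptyset$ and $u=0$. Otherwise, let $b\leq e$ be the first site at which they differ. We argue by induction on the number of sites in $[b,e]$.

Let $y'$ be any row agreeing with $y$ on $(-\infty,e]$. The first difference between $F^s(y')$ and $P_{t+s}$ is at $b-s$. The phase of this site decreases by $6$ at each step, so it equals $4$ for arbitrarily large $s$. Choose such an $s$, and place the origin at $b-s-4$ in the table below. The table follows the ones up to the first difference, together with two gaps and their successors.
$$\begin{array}{c|c|l|l}
\text{row}&\text{first difference}&\text{ones}&\text{gaps}\\ \hline
F^{s}(y')&4&\ldots,-10,-6,0,2&(-6,0),\ (0,2)\\
F^{s+1}(y')&3&\ldots,-7,-5,-1,3&(-5,-1),\ (-1,3)\\
F^{s+2}(y')&2&\ldots,-10,-4,-2,0,2&(-4,-2),\ (0,2)\\
F^{s+3}(y')&1&\ldots,-9,-5&
\end{array}$$
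The two gaps of the first line belong to consecutive channels $j-1$ and $j$. We take $s$ so large that $j<j_0$. The right end of a gap moves left by at most one cell per step. These two channels therefore lie to the left of the first difference at all earlier times. The channels below $j-1$ do so up to the last line. In that line, the middle cells $-3$ and $1$ of the two preceding gaps lie in the interval of zeros $[-4,2]$. Erasing them amounts to erasing the cells $1$ and $2$.

Return to the original coordinates, and set $b_1=b-s-3$ and $e_1=e-s-5$. Let $T(y')$ be the row obtained from $F^{s+3}(y')$ by erasing $b_1$ and $b_1+1$. By lemma \ref{erase}, for every finite set $K$ of channels below $j-1$,
\begin{equation}\label{trap}
F^{s+3}\big(y'/(\{j-1,j\}\cup K)\big)=T(y')/K.
\end{equation}

Every row $y_1$ which agrees with $T(y)$ on $(-\infty,e_1]$ is of the form $T(y')$. Indeed, reinserting the two zeros in $y_1$ gives a row which agrees with $F^{s+3}(y)$ on $(-\infty,e-s-3]$. Taking its successive preimages from left to right, we reach a row which agrees with $y$ on $(-\infty,e]$.

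Finally, $T(y)$ agrees with $P_{t+s+3}$ to the left of $b_1$, and $[b_1,e_1]$ has one site fewer than $[b,e]$. The induction hypothesis, applied to $T(y)$, $e_1$ and $j-1$, provides $y_1$, $J_1$ and $u_1$. Choose $y'$ with $T(y')=y_1$. By \eqref{trap}, we may take $J=J_1\cup\{j-1,j\}$ and $u=s+3+u_1$.
\end{proof}

\begin{proof}[Proof of proposition \ref{dense}]
Fix $n$, and let $U$ be the set of configurations in which $w^n$ occurs at position $0$. It suffices to show that $\Og$ meets $U$. Let $C$ be a cylinder, take $x,k,c$ from corollary \ref{cylinder}, and choose $t$ so that $P_{t+k}$ has the parity of $F^k(x)$. Let $v_-$ agree with $P_t$ to the left of $-c$ and vanish elsewhere.

Apply lemma \ref{filter} to the row $y=F^k(x)+F^k(v_-)$, with $e\geq c$. We choose $j_0$ so that the channels below $j_0$ stay to the left of $-c-k$ between times $t$ and $t+k$. We obtain $y'$, $J$ and $u$. The row $y'+y$ vanishes on $(-\infty,c]$, so it equals $F^k(v_+)$ for a row $v_+$ with the same property. Then $v=v_-+v_+$ vanishes on $[-c,c]$, and $y'=F^k(x)+F^k(v)$.

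Let $J'$ consist of $3n+2$ consecutive channels far to the left, and let $K=J\cup J'$. Let $R$ be the translation by $|K|$ cells to the right. The configuration $R(v/K)$ vanishes on $[-c,c]$, so $z=x+R(v/K)$ belongs to $C$. Moreover,
$$F^k(z)=R(y'/K)\qquad\text{and}\qquad F^{k+u}(z)=R(P_{t+k+u}/J').$$
The last configuration contains $w^n$, at a position which tends to $-\infty$ as $J'$ is moved to the left. Every three steps, this occurrence advances by one cell. It thus reaches position $0$, at a time as large as we like, and lemma \ref{baire} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BK} R. M. Burton, M. Keane, Density and uniqueness in percolation, {\em Communications in Mathematical Physics} {\bf 121} (1989), 501--505.

\bibitem{CP} E. M. Coven, M. E. Paul, Endomorphisms of irreducible subshifts of finite type, {\em Mathematical Systems Theory} {\bf 8} (1974), 167--175.

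\bibitem{EN} K. Eloranta, E. Nummelin, The kink of cellular automaton rule 18 performs a random walk, {\em Journal of Statistical Physics} {\bf 69} (1992), 1131--1136.

\bibitem{EK} S. N. Ethier, T. G. Kurtz, {\em Markov processes: characterization and convergence}, Wiley, 1986.

\bibitem{Gr} P. Grassberger, New mechanism for deterministic diffusion, {\em Physical Review A} {\bf 28} (1983), 3666--3667.

\bibitem{Hu} L. P. Hurd, Formal language characterizations of cellular automaton limit sets, {\em Complex Systems} {\bf 1} (1987), 69--80.

\bibitem{Je} E. Jen, Aperiodicity in one-dimensional cellular automata, {\em Physica D} {\bf 45} (1990), 3--18.

\bibitem{Ji} Z. Jiang, A complexity analysis of the elementary cellular automaton of rule 122, {\em Chinese Science Bulletin} {\bf 46} (2001).

\bibitem{JW} Z. Jiang, Y. Wang, Complexity of limit language of the elementary cellular automaton of rule 22, {\em Applied Mathematics, A Journal of Chinese Universities, Series B} {\bf 20} (2005).

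\bibitem{JX} Z. Jiang, H. Xie, Evolution complexity of the elementary cellular automaton rule 18, {\em Complex Systems} {\bf 13} (2001).

\bibitem{Li} D. A. Lind, Applications of ergodic theory and sofic systems to cellular automata, {\em Physica D} {\bf 10} (1984), 36--44.

\bibitem{Mi} J. Milnor, On the concept of attractor, {\em Communications in Mathematical Physics} {\bf 99} (1985), 177--195.

\bibitem{Qu} J.-F. Quint, Percolation sur le syst\`eme \`a trois points, arXiv preprint, 2007.

\bibitem{ST} E. Sabri\'e, I. T\"orm\"a, Limit dynamics of elementary cellular automaton 18, {\em Ergodic Theory and Dynamical Systems} (2026), doi:10.1017/etds.2026.10300; arXiv:2308.12744.

\bibitem{We} B. Weiss, Subshifts of finite type and sofic systems, {\em Monatshefte f\"ur Mathematik} {\bf 77} (1973), 462--474.

\bibitem{Wo} S. Wolfram, Computation theory of cellular automata, {\em Communications in Mathematical Physics} {\bf 96} (1984), 15--57.

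\end{thebibliography}
\end{document}
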